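\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\zi}{\zeta^{\triangleleft}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\len}{len}

\begin{document}
\title[Natural boundaries of normal zeta functions]{Natural boundaries of
normal zeta functions of class-two nilpotent groups over number rings}
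\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the domain of meromorphy of the normal zeta function of a generic
nilpotent group of class two, over $\Z$ and over every number ring, for all but
finitely many choices of the ranks in which the derived subgroup has rank at
least three. The domain is a half-plane, bounded by an explicit line that
depends only on the ranks. The same holds for every stable group of class two
over all number rings of large degree. We also show that the normal zeta
function of the Heisenberg group over a number ring is meromorphic on $\C$ if
and only if the ring has degree at most two. The results are unconditional and
do not require the Euler factors to be uniform.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Normal zeta functions of groups}
Let $G$ be a finitely generated torsion-free nilpotent group. Grunewald, Segal,
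and Smith \cite{GSS} attached to it the Dirichlet series
\[
\zi_G(s)=\sum_{H\triangleleft G}|G:H|^{-s},
\]
summed over the normal subgroups of finite index. They showed that it is a
product of local factors $\zi_{G,p}(s)\in\Q(p^{-s})$. For $\Z^d$, and for the
Heisenberg group over $\Z$, this product is a finite product of translates of
the Riemann zeta function. The basic analytic result for general $G$ is the
following.

\begin{thm}[du Sautoy and Grunewald \cite{duSG00}]
If $G\neq1$, then the abscissa of convergence $\alpha$ of $\zi_G(s)$ is
rational, and $\zi_G(s)$ continues meromorphically to $\Re s>\alpha-\delta$ for
some $\delta>0$.
\end{thm}

This theorem does not say where the continuation stops. That question occupies
much of the book \cite{duSW}, where it is answered for groups whose local
factors have been computed explicitly. In general no such formula is available,
and the local factors involve the numbers of points of algebraic varieties over
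$\F_p$; cf.\ \cite{duS01,duSG00}. In this paper we answer the question for
generic groups of class two.

Let $L$ be a nilpotent Lie ring of class two, additively free of finite rank.
Let $Z$ be its center and $L'$ the isolator of $[L,L]$. We put
\[
d=\rk L/L',\qquad u=\rk L',\qquad r=\rk L/Z,
\]
so that $2\le r\le d$. Choose a bilinear map $\mu:L/L'\times L/L'\to L'$ with
$\mu(x,y)-\mu(y,x)=[x,y]$. If $K$ is a number field with ring of integers
$\mcO_K$, then $x*y=x+y+\mu(x,y)$ makes $L\otimes\mcO_K$ into a group of class
two, which we call $G_L(\mcO_K)$. For $(d,u,r)=(2,1,2)$ and $[L,L]=L'$ this is
the Heisenberg group $H(\mcO_K)$. Throughout,
\[
n=[K:\Q],\qquad N=nu.
\]

\subsection{Main results}
For $N\ge2$ we define
\begin{equation}\label{equ:beta}
\beta=\max_{1\le j<N}\frac{j(nd+N-j)-1}{j+nr}.
\end{equation}
We say that a Dirichlet series \emph{has natural boundary $\beta$} if it
continues meromorphically to $\Re s>\beta$, but not to a neighborhood of any
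point of the line $\Re s=\beta$.

Each element of $\Hom(\bigwedge^2\Z^d,\Z^u)$ defines a Lie ring
$L=\Z^d\oplus\Z^u$.

\begin{thm}\label{thm:generic}
For all but finitely many pairs $(d,u)$ with $3\le u\le\binom d2$, including
all those with $d,u\ge30$, there is a non-empty Zariski-open subset of
$\Hom(\bigwedge^2\Q^d,\Q^u)$ with the following property. If the bracket of $L$
lies in this subset, then $r=d$, and $\zi_{G_L(\mcO_K)}(s)$ has natural
boundary $\beta$ for every number field $K$, including $K=\Q$.
\end{thm}

After a base extension of large degree, genericity can be replaced by a simple
inequality. We call $L$ \emph{stable} if
\[
\frac{\dim[X,L_\C]}{u}>\frac{\dim X/Z_\C}{r}
\]
for all subspaces $Z_\C\subsetneq X\subsetneq L_\C=L\otimes\C$. This is slope
stability, as familiar from quiver representations. The free Lie rings of class
two are stable, and so is du Sautoy's example built from an elliptic curve; see
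Section~\ref{sec:examples}.

\begin{thm}\label{thm:stable}
If $L$ is stable, then $\zi_{G_L(\mcO_K)}(s)$ has natural boundary $\beta$ for
all number fields $K$ of sufficiently large degree.
\end{thm}

When the derived subring is cyclic we obtain a complete answer.

\begin{thm}\label{thm:heis}
Suppose that $u=1$. If $n\le2$, then $\zi_{G_L(\mcO_K)}(s)$ is meromorphic on
$\C$. If $n\ge3$, then it has natural boundary $\beta$. In particular,
$\zi_{H(\mcO_K)}(s)$ has natural boundary
\[
\frac{2n^2-n-2}{3n-1}
\]
for every number field $K$ of degree $n\ge3$.
\end{thm}

\subsection{Related work and open problems}
Schein and Voll \cite{SV} computed the unramified local factors of
$\zi_{H(\mcO_K)}(s)$ and proved that they satisfy functional equations. Their
work was extended to a larger class of Lie rings in \cite{CSV}.
Theorem~\ref{thm:heis} describes the global function assembled from these
factors. For $H(\mcO_K)$, the case $n\le2$ follows from the formulae in
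\cite[Section~8]{GSS}. From \cite{SV} we take the idea of summing first over
modules for the completed number ring, and then applying Birkhoff's formula.

Natural boundaries of Euler products go back to Estermann \cite{Est} and
Dahlquist \cite{Dah}. Kurokawa \cite{Kur} and Moroz \cite{Mor} treated Euler
factors that depend on a Frobenius class. Products of the form
$\prod_pW(p,p^{-s})$ are studied in \cite{duSG02,duSW,BSP}. Their results give
the boundaries $13/8$ for $H(\Z)^3$ and $7/5$ for the free group of class two
on three generators; see \cite[Section~5]{BSP}. Both numbers agree with
\eqref{equ:beta}. Related Euler products are treated in \cite{duS15,BV}. The
factorization into $L$-functions in Proposition~\ref{pro:euler1}, and the use of
zeros of Euler factors, are the method of these papers.

All of this work starts from an exact formula for the Euler factors. We use an
approximate one instead, whose error term absorbs the varieties that occur in
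the local factors. To our knowledge, Theorems~\ref{thm:generic} and
\ref{thm:stable} are the first results that locate the natural boundary for
nilpotent groups whose local factors are not known.

We do not settle the problem for all nilpotent groups. Our estimates do not
apply to arbitrary groups of class two, for which the $L$-functions of
varieties may intervene to the right of the expected boundary. Groups of higher
class, and the zeta functions counting all subgroups, are not treated here.

\subsection{Structure of the proofs of the main results}
By duality, the local factor at $p$ is a weighted sum over the finite subgroups
$A$ of $(\Q_p/\Z_p)^N$. In Subsection~\ref{sec:rewrite} we remove a Dedekind
Euler factor from this sum. We then multiply $A$ by $p$ until its commutator
forms acquire a common radical modulo $p$, in a sense made precise there, and
call the resulting group the \emph{tail} of $A$.

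The sum over all $A$ with a given tail can be evaluated, and its denominator
does not depend on the tail. Clearing this denominator leaves a function $F_p$
which is a sum over tails. In Section~\ref{sec:approx} we show that the non-zero
tails contribute little for $\Re s\ge\beta$, while the zero tail contributes
approximately the numerator of an Igusa function.

In Section~\ref{sec:boundary} we find zeros of $F_p$ just to the right of
$\Re s=\beta$. These might be cancelled by poles coming from infinitely many
$L$-functions. We rule this out, without any Riemann hypothesis, by means of the
six exponentials theorem.

\section{Preliminaries}
We write $[m]=\{1,\dots,m\}$ and $t=p^{-s}$, and $\D$ is the open unit disc.
Implied constants may depend on $L$ and $K$, but not on $p$. The letter $\delta$
denotes a positive constant, which may change from line to line.

\subsection{Subgroups of abelian $p$-groups}
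For an abelian $p$-group $A$ we write $A[p]$ for its socle, and we call
$A_l=(p^{l-1}A)[p]$ its $l$-th \emph{layer}. If $A$ is finite, then
$|A|=\prod_{l\geq1}|A_l|$. Suppose that the layers of $H$ have dimensions $m_l$.
By Birkhoff's formula, the number of finite subgroups of $H$ whose layers have
dimensions $j_l$ is
\begin{equation}\label{equ:birkhoff}
\prod_{l\ge1}p^{j_l(m_l-j_l)}\binom{m_l-j_{l+1}}{m_l-j_l}_{p^{-1}}.
\end{equation}
The formula also counts submodules over a compact discrete valuation ring, with
$p$ replaced by the residue cardinality; see \cite{But} and
\cite[Chapter~II]{Mac}. Each Gaussian binomial in \eqref{equ:birkhoff} is less
than $4$, and it equals $1$ if $j_l=0$. We also need a one-step version.

\begin{lem}\label{lem:step}
Let $E\cong(\Q_p/\Z_p)^N$. Let $A'\le E$ be finite and let
$A'[p]\le U\le E[p]$, with $\dim A'[p]=j'$ and $\dim U=j$. There are exactly
$p^{j'(N-j)}$ subgroups $A\le E$ with $pA=A'$ and $A[p]=U$.
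\end{lem}

\begin{proof}
Write $A'=\bigoplus_{i=1}^{j'}\langle a_i\rangle$. The groups in question are
the groups $U+\langle b_1,\dots,b_{j'}\rangle$ with $pb_i=a_i$, and such a group
determines each $b_i$ exactly modulo $U$.
\end{proof}

\subsection{Igusa functions}\label{sec:igusa}
For $I=\{i_1<\dots<i_k\}\subseteq[N-1]$, the number of flags of type $I$ in
$\F_p^N$ is $\binom NI_{p^{-1}}\prod_{l}p^{(i_l-i_{l-1})(N-i_l)}$, where
$i_0=0$. By \cite[Proposition~1.7.1]{Sta} and inclusion-exclusion,
\[
b_J(Y):=\sum_{I\subseteq J}(-1)^{|J\setminus I|}\binom NI_Y
=\sum_{v\in S_N,\ \Des(v)=J}Y^{\len(v)}.
\]
Thus $\sum_Jb_J(Y)\prod_{j\in J}X_j$ is the numerator of the Igusa function of
\cite{Voll,SV}. Counting inversions shows that $Y^{|J|}$ divides $b_J$ and that
$Y^3$ divides $b_{\{j,j+1\}}$. For $N\ge3$ we have
$b_{\{j\}}=Y+c_jY^2+O(Y^3)$ with $c_j\in\{1,2\}$.

\subsection{Euler products and their zeros}
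In this subsection $(F_p)_{p>p_0}$ is a uniformly bounded family of holomorphic
functions on $\D$ with $F_p(0)=1$, and
\[
\mathcal Z(z)=\prod_{p>p_0}F_p(p^{-z}).
\]
Let $\Gamma$ be the group of a finite Galois extension of $\Q$, unramified at
all $p>p_0$, with Frobenius classes $\sigma_p$. We call the family
\emph{admissible} if there are $D\in\N$ and $\delta>0$ such that, for each
$b\in\N$, the coefficient of $y^b$ in $F_p(y)$ is
\[
\sum_{a\in\frac1D\N_0}\chi_{a,b}(\sigma_p)p^{-a}+O_b(p^{-1-\delta}),
\]
where the sum is finite and the $\chi_{a,b}$ are virtual characters of $\Gamma$.

We use two standard results. First, Artin $L$-functions are meromorphic on
$\C$. They have no zeros or poles with real part greater than $1$, and
$O(T\log T)$ zeros and poles with real part in $(0,1]$ and imaginary part in
$[-T,T]$. This follows from Brauer's theorem and the corresponding facts for
Hecke $L$-functions; see \cite[Chapter~5]{IK}. Second, the six exponentials
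theorem \cite[Chapter~II]{Lang} states that if $v_1,v_2\in\C$ and
$w_1,w_2,w_3\in\C$ are two $\Q$-linearly independent systems, then some
$e^{v_iw_j}$ is transcendental. Hence:
\begin{equation}\label{equ:six}
\text{if $v\notin\Q$, then $p^v$ is algebraic for at most two primes $p$.}
\end{equation}

\begin{pro}\label{pro:euler1}
Suppose that $(F_p)$ is admissible. Suppose that there are $c>0$ and
$\eta\in[0,1)$ such that, for all $p$ in a set of positive natural density,
$F_p$ has an algebraic zero $y_p$ with $|y_p|\le1-cp^{-\eta}$. Then $\mathcal Z$
has natural boundary~$0$.
\end{pro}

\begin{proof}
For a virtual character $\chi$, the series
$\det(1-T\sigma\mid\chi)=1-\chi(\sigma)T+\cdots$ has virtual characters as
coefficients. By induction on $b$ we therefore find virtual characters
$\chi'_{a,b}$, finitely many non-zero for each $b$, with the following property.
For every $b_0$, the coefficients of $y,\dots,y^{b_0}$ in
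\[
\widetilde F_p(y)=F_p(y)\prod_{b\le b_0}\prod_a
\det(1-p^{-a}y^b\sigma_p\mid\chi'_{a,b})
\]
are $O(p^{-1-\delta})$. The determinants have no zeros or poles in $\D$, and the
$\widetilde F_p$ are uniformly bounded on $|y|\le1/2$. So
$\widetilde F_p(y)=1+O(p^{-1-\delta}+|y|^{b_0+1})$ for $|y|\le1/4$, and
\[
\mathcal Z(z)=\prod_{b\le b_0}\prod_aL(a+bz,\chi'_{a,b})\cdot
\prod_{p>p_0}\widetilde F_p(p^{-z}),
\]
where the $L$-functions omit the primes $p\le p_0$. The last product converges
absolutely and locally uniformly for $\Re z>1/(b_0+1)$. Hence $\mathcal Z$ is
meromorphic for $\Re z>0$. Moreover, a zero $z$ of $F_p(p^{-z})$ with $\Re z>0$
is a zero of $\mathcal Z$, unless some $a+bz$ is a zero or pole of the
$L$-function of an irreducible character of $\Gamma$. In that case $a<1$ and
$b\le1/\Re z$.

Fix a real number $\tau\ne0$ and let $P$ be large. For each of the
$\gg P/\log P$ primes $p\in(P,2P]$ in the given set, choose $z_p$ with
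$p^{-z_p}=y_p$ and $|\Im z_p-\tau|\le\pi/\log p$. The numbers $|y_p|$ are
bounded below, because the $F_p$ are uniformly bounded and $F_p(0)=1$. So
\[
P^{-\eta}/\log P\ll\Re z_p\ll1/\log P.
\]
If $z_p$ is not a zero of $\mathcal Z$, then $bz_p=\varrho-a$ for some $b$, where
$a$ lies in a fixed finite set and $\varrho$ is a zero or pole as above, with
$|\Im\varrho|\ll P^\eta\log P$. This leaves $O(P^\eta\log^2P)$ possibilities for
the non-real number $v=\varrho-a$. Since $p^v=y_p^{-b}$ is algebraic, each $v$
occurs for at most two primes, by \eqref{equ:six}.

As $\eta<1$, some $z_p$ is a zero of $\mathcal Z$. Letting $P\to\infty$, we see
that zeros of $\mathcal Z$ accumulate at $i\tau$. So $\mathcal Z$ has no
meromorphic continuation there, and these points are dense in the imaginary
axis.
\end{proof}

\begin{pro}\label{pro:euler2}
Suppose that $F_p(y)=1+y^b+O(p^{-1})$ uniformly on $\D$, and that infinitely
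many $F_p$ have a zero in $\D$. Then $\mathcal Z$ has natural boundary~$0$.
\end{pro}

\begin{proof}
By Schwarz's lemma the error term is $O(p^{-1}|y|)$. So
$\prod_pF_p(p^{-z})/(1+p^{-bz})$ converges absolutely and locally uniformly for
$\Re z>0$. Choosing $z_p$ as above, we see that its zeros accumulate at every
point of the imaginary axis. It differs from $\mathcal Z$ by
$\zeta(bz)/\zeta(2bz)$ and finitely many Euler factors, all of which are
meromorphic on $\C$.
\end{proof}

\begin{lem}\label{lem:zero}
Let $b\ge3$ and $\eta>0$. Let $q(y)$ be a non-zero linear combination of
$y^{b-1},y^b,y^{b+1}$ with non-negative coefficients. Suppose that, for $p$ in
some set of primes,
\[
F_p(y)=1+y^b+p^{-\eta}q(y)+O(p^{-\eta-\delta})
\]
uniformly on $\D$. Then there is $c>0$ such that, for all large $p$ in this set,
$F_p$ has a zero with $|y|\le1-cp^{-\eta}$.
\end{lem}

\begin{proof}
Put $\xi=e^{i\pi/b}$, so that $\xi^b=-1$ and $\Re q(\xi)<0$. Let $v$ range over
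a closed disc about $q(\xi)/b$ inside the open left half-plane, and put
$y=\xi(1+p^{-\eta}v)$. For large $p$ we have $|y|\le1-cp^{-\eta}$ and
$p^\eta F_p(y)=q(\xi)-bv+o(1)$. Now apply Rouch\'e's theorem.
\end{proof}

\subsection{Rewriting the zeta function}\label{sec:rewrite}
For $0\le\rho\le r$, define
\[
\kappa(\rho)=u-\min_X\dim[X,L_\C],\qquad
\Delta(\rho)=\frac{u\rho}{r}-\kappa(\rho),
\]
where $X$ runs over the subspaces of $(L/Z)_\C$ of codimension $\rho$. Thus
$\kappa(\rho)$ is the largest dimension of a space of linear forms $\omega$ on
$L'_\C$ for which the alternating forms $\omega([\ ,\ ])$ have a common radical
of codimension at most $\rho$. We have $\kappa(0)=\kappa(1)=0$ and
$\kappa(r-1)<\kappa(r)=u$. The ring $L$ is stable if and only if
$\Delta(\rho)>0$ for $0<\rho<r$.

Write $G=G_L(\mcO_K)$. From now on $p>p_0$, where $p_0$ is so large that the
following hold.
\begin{enumerate}
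\item The prime $p$ is unramified in $K$.
\item The function $\kappa$ is unchanged when $\C$ is replaced by
$\overline{\F}_p$. This is a first-order condition, so it holds for almost all
$p$.
\item The factor $\zi_{G,p}$ is the ideal zeta function of the $\Z_p$-Lie ring
$L\otimes R$, where $R=\mcO_K\otimes\Z_p$; see \cite[Section~4]{GSS}.
\end{enumerate}
We have $R=\prod_{\p\mid p}R_\p$, and we write $f_\p$ for the inertia degrees.
We enlarge $p_0$ when necessary. Consider the $R$-modules
\[
E=\Hom(L'\otimes R,\Q_p/\Z_p),\qquad V=\Hom((L/Z)\otimes R,\Q_p/\Z_p),
\]
with components $E_\p$ and $V_\p$. Their socles have dimensions $N$ and $nr$.

For a finite subgroup $A\le E$, let $c(A)\le V$ be generated by the characters
$x\mapsto\omega([x,x'])$, with $\omega\in A$ and $x'\in L\otimes R$. This is an
$R$-module, $c(RA)=c(A)$, and $c(\lambda A)=\lambda c(A)$ for $\lambda\in R$.
Condition (2) has three consequences.
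\begin{itemize}
\item If $A\neq0$, then $c(A)\neq0$.
\item If $\pi\in R$ is not a zero divisor, then $c(E[\pi])=V[\pi]$. Here
$E[\pi]$ and $V[\pi]$ denote the $\pi$-torsion submodules.
\item If $U\le E_\p[p]$ is a subspace over the residue field at $\p$, then
$\dim U\le\kappa(\dim c(U))$, with dimensions taken over that field.
\end{itemize}
Indeed, $c(A)$ is the annihilator of the common radical of the forms in $A$. So
the first statement follows from $\kappa(0)=0$, the second from $\kappa(r-1)<u$,
and the third from the definition of $\kappa$. We put
\[
\wt(A)=|A|^{nd-s}|c(A)|^{-s}.
\]
We call $A$ \emph{primitive} if it contains none of the groups $E_\p[p]$, and
\emph{full} if $c(A)\supseteq V[p]$. A \emph{tail} is a primitive finite
subgroup that is not full. In particular, $0$ is a tail.

\begin{lem}\label{lem:rewrite}
We have
\[
\zi_{G,p}(s)=\prod_{i=0}^{nd-1}\frac1{1-p^it}\cdot
\prod_{\p\mid p}\frac1{1-(p^{nud}t^{u+r})^{f_\p}}\cdot
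\sum_{A\text{ primitive}}\wt(A).
\]
\end{lem}

\begin{proof}
By \cite[Lemma~6.1]{GSS}, $\zi_{G,p}(s)$ is the first product multiplied by
\[
\sum_{M}|L'\otimes R:M|^{nd-s}\,|L\otimes R:X(M)|^{-s}.
\]
Here $M$ runs over the open subgroups of $L'\otimes R$, and
$X(M)=\{x:[x,L\otimes R]\subseteq M\}$. If $A\le E$ is the annihilator of $M$,
then the summand is $\wt(A)$.

Let $\pi$ run over the elements $(p^{e_\p})_\p\in R$ with $e_\p\ge0$. The map
$A\mapsto\pi A$ is a bijection from the finite subgroups containing $E[\pi]$ to
all finite subgroups. It divides $|A|$ by $|R/\pi R|^u$. Since
$c(A)\supseteq V[\pi]$, it divides $|c(A)|$ by $|R/\pi R|^r$. For each $A$ there
is exactly one $\pi$ such that $E[\pi]\subseteq A$ and $\pi A$ is primitive.
Summing over $\pi$ gives the second product.
\end{proof}

For $j\in[N-1]$ and $J\subseteq[N-1]$, put
\[
x_j=p^{j(nd+N-j)}t^{j+nr},\qquad x_J=\prod_{j\in J}x_j,
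\]
and define
\[
F_p=\prod_{j=1}^{N-1}(1-x_j)\sum_{A\text{ primitive}}\wt(A)\in\Q(t).
\]
By Lemma~\ref{lem:rewrite}, $\zi_G(s)/\prod_{p>p_0}F_p$ is a finite product of
translates of Riemann and Dedekind zeta functions and of non-zero rational
functions in the various $p^{-s}$. It is meromorphic on $\C$. So it suffices to
prove our theorems for $\prod_{p>p_0}F_p$.

Let $B$ be a tail and put $i_0=\dim B[p]$. For $B[p]\le U\le E[p]$, let
$\tau(B,U)\in[0,1]$ be the proportion of full groups among the groups $A$ with
$pA=B$ and $A[p]=U$. Put $\varphi_\varnothing(B)=1$. For
$I=\{i_1<\dots<i_k\}\subseteq[N-1]$, put
\[
\varphi_I(B)=\prod_{l=1}^kp^{-(i_l-i_{l-1})(N-i_l)}
\sum_{B[p]\le U_1<\dots<U_k}\tau(B,U_1),
\]
where the sum runs over the flags in $E[p]$ with $\dim U_l=i_l$ and $U_k$
primitive. Counting the flags in $E[p]/B[p]$ shows that
$0\le\varphi_I(B)\le4^N$.

\begin{pro}\label{pro:tails}
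Put $\psi_J(B)=\sum_{I\subseteq J}(-1)^{|J\setminus I|}\varphi_I(B)$. Then, as
power series in $t$,
\[
F_p=\sum_{B\text{ tail}}\wt(B)\Psi(B),\qquad\text{where}\quad
\Psi(B)=\sum_{J\subseteq[N-1]}\psi_J(B)x_J.
\]
\end{pro}

\begin{proof}
If $pA$ is full, then so is $A$. So a primitive group $A$ determines a chain
$B=p^mA\le p^{m-1}A\le\dots\le A$, in which $B$ is a tail and all other terms
are full. If $A$ is full and $\dim A[p]=j$, then $|A|=p^j|pA|$ and
$|c(A)|=p^{nr}|c(pA)|$.

We build the chain upwards from $B$, prescribing the socles. By
Lemma~\ref{lem:step}, a step from a socle of dimension $j'$ to a given socle of
dimension $j$ multiplies the total weight by
\[
p^{j'(N-j)}\,p^{j(nd-s)-nrs}=p^{-(j-j')(N-j)}x_j.
\]
The first step carries the additional factor $\tau(B,U_1)$. Fullness is
automatic after that, and $A$ is primitive if and only if its socle is. Grouping
equal socles, we find that the primitive groups with tail $B$ have total weight
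\[
\wt(B)\sum_I\varphi_I(B)\prod_{j\in I}\frac{x_j}{1-x_j}.
\]
It remains to multiply by $\prod_j(1-x_j)$ and expand.
\end{proof}

\section{Approximation of the functions $F_p$}\label{sec:approx}
Assume that $N\ge2$. We regard $F_p$ as a function of $y=p^{\beta-s}$, and all
estimates in this section are uniform for $|y|\le1$. Note that $F_p(0)=1$. Since
$\beta$ is rational and $F_p\in\Q(t)$, all zeros of $F_p$ in $\D$ are algebraic.

\subsection{Exponents}
Put
\[
g(j,m)=j(nd+m-j)-\beta\Big(j+\frac{rm}u\Big),\qquad h(j)=g(j,N),\qquad
\vartheta=\frac{u+r}u\beta-nd.
\]
Then $x_j=p^{h(j)}y^{j+nr}$. By \eqref{equ:beta}, the maximum of $h$ on $[N-1]$
is $1$. We will use the identity
\begin{equation}\label{equ:g}
g(m-e,m)=m(e-\vartheta)-e(nd+e-\beta)
\end{equation}
and the number $\gamma=\max\{g(j,m):1\le j<m\le N-u\}$, with
$\max\varnothing=-\infty$.

\begin{lem}\label{lem:exp}
\leavevmode
\begin{enumerate}
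\item We have $\beta>0$, $(N-2)/2\le\beta\le nd+N$, and $-\vartheta\le d/u$.
\item If $j,j'\in[N-1]$ and $|j-j'|\ge2$, then $h(j)+h(j')\le0$. In particular,
$|x_J|\le p^2$ for all $J$.
\item If $1\le j<m\le N$, then $g(j,m)\le1$. If moreover $m\le N-u$ and
$e=m-j$, then
\[
g(j,m)\le\frac j{N-e}\,h(N-e)-\frac{\beta re}N.
\]
\item If $dr\ge u(u+r)$, then
\[
\beta=\frac{(N-1)(nd+1)-1}{N-1+nr},
\]
and we have $h(N-1)=1$, $h(j)<-2$ for $j\le N-2$, and $\gamma<1-u$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The lower bound for $\beta$ comes from $j=\lfloor N/2\rfloor$, for which
$nd+N-j\ge j+nr$. Positivity and the upper bound are clear. By \eqref{equ:g},
the inequality $h(N-1)\le1$ says that $-N\vartheta\le2+nd-\beta-N$, which is at
most $nd$.

(2) For $j'\ge j+2$ we have $h(j)+h(j')=h(j+1)+h(j'-1)-2(j'-j-1)\le0$. So $h$ is
positive at no more than two points.

(3) For fixed $e$, the function $j\mapsto g(j,j+e)$ is affine. Interpolating
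between $j=0$ and $j=N-e$ gives
\[
g(j,m)=\frac j{N-e}\,h(N-e)-\frac{N-m}{N-e}\cdot\frac{\beta re}u,
\]
and both claims follow.

(4) Define $h$ and $\vartheta$ using the stated value in place of $\beta$, so
that $h(N-1)=1$. By \eqref{equ:g} this means that
$nd-\beta=N(1-\vartheta)-2$. Hence
\[
-\vartheta\Big(N-\frac u{u+r}\Big)=2+n\Big(\frac{dr}{u+r}-u\Big)\ge2,
\qquad h(N-e)=(e-1)N\vartheta+e(2-e).
\]
Thus $N\vartheta<-2$, and $h(N-e)<-2$ for $e\ge2$. In particular the stated
value is $\beta$. Finally, for $e\ge1$ and $m\le N-u$ we have
$g(m-e,m)=h(N-e)-(N-m)(e-\vartheta)<1-u$.
\end{proof}

\subsection{The contribution of the non-zero tails}
Let $\Sigma_p$ be the sum of $\wt(B)$ over all tails $B\ne0$, evaluated at
$s=\beta$. It bounds $\sum_{B\neq0}|\wt(B)|$ for $|y|\le1$. We consider the
condition
\begin{equation}\label{equ:H}
\frac{\beta r}u\,\Delta(\rho)\ge\rho(r-\rho)+d+5
\quad\text{whenever $0<\rho<r$ and $\kappa(\rho)\ge1$.}
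\end{equation}

\begin{pro}\label{pro:Sigma}
If \eqref{equ:H} holds and $\gamma<0$, then $\Sigma_p\ll p^\gamma+p^{-4}$.
\end{pro}

\begin{proof}
Let $B$ be a tail of exponent $p^\ell>1$. Put $W=c(B)$ and
$H=\{\omega\in E:c(\langle\omega\rangle)\subseteq W\}$. Then $H$ is an
$R$-module that contains $B$ and is determined by $W$. Both $W$ and $H$ have
exponent $p^\ell$.

Fix a layer $l\le\ell$ and put $j=\dim B_l\ge1$. Let $\rho_\p$ and $\nu_\p$ be
the dimensions of the $\p$-components of $W_l$ and $H_l$ over the residue field,
and put $m=\dim H_l=\sum_\p f_\p\nu_\p$. We note three facts.
\begin{itemize}
\item We have $\nu_\p\le\kappa(\rho_\p)$, because $c(H_l)\subseteq W_l$.
\item If $\rho_\p=r$, then $W\supseteq V_\p[p^l]$. So $H\supseteq E_\p[p^l]$ and
$\nu_\p=u$.
\item If $\rho_\p>0$, then the $\p$-component of $p^{l-1}B$ is non-zero. So
$\nu_\p\ge1$, and hence $\kappa(\rho_\p)\geq1$.
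\end{itemize}
Call $\p$ \emph{partial} in this layer if $0<\rho_\p<r$.

Now fix $\ell$ and the numbers $j,\rho_\p,\nu_\p$ for every layer. We use
\eqref{equ:birkhoff} to count first the $R$-modules $W\le V$, and then the
subgroups $B\le H$. The tails with these data contribute at most
$4^{(n+1)\ell}\prod_lp^{\epsilon_l}$ to $\Sigma_p$, where
\[
\epsilon_l=\sum_\p f_\p\rho_\p(r-\rho_\p)+j(nd+m-j)
-\beta\Big(j+\sum_\p f_\p\rho_\p\Big).
\]
We have $\rho_\p\ge\frac ru(\nu_\p+\Delta(\rho_\p))$ and $\Delta(0)=\Delta(r)=0$.
So \eqref{equ:H} gives
\[
\epsilon_l\le g(j,m)-(d+5)k,\qquad\text{where}\quad
k=\sum_{\p\text{ partial}}f_\p.
\]

Suppose that $j=m$. Then $H_l=B_l$ is primitive, so no $\rho_\p$ equals $r$.
Hence $1\le m\le uk$, and $g(m,m)=-m\vartheta\le dk$ by
Lemma~\ref{lem:exp}(1). Thus $\epsilon_l\le-5$.

Suppose that $j<m$ and $k\ge1$. Then $\epsilon_l\le-4$ by
Lemma~\ref{lem:exp}(3).

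Suppose that $j<m$ and $k=0$. As $B$ is not full, some $\rho_\p$ is $0$. Hence
$m\le N-u$ and $\epsilon_l\le\gamma$.

There are boundedly many choices of data for each layer. Therefore
$\Sigma_p\le\sum_{\ell\ge1}(Cp^{\max(\gamma,-4)})^\ell$ for a constant $C$, and
the claim follows for large $p$.
\end{proof}

\subsection{A special case: small derived subring}
Let $\fix(p)$ be the number of primes $\p\mid p$ with $f_\p=1$.

\begin{lem}\label{lem:hyper}
Suppose that $n\ge2$ or that $\kappa(r-1)<u-1$. Then every primitive hyperplane
of $E[p]$ is full. Moreover,
\[
\varphi_{\{N-1\}}(0)=\frac{\prod_{\p}(1-p^{-uf_\p})}{1-p^{-1}},\qquad
\varphi_{\{N-1\}}(B)=1+O(p^{-1})
\]
uniformly for all tails $B$.
\end{lem}

\begin{proof}
Let $U$ be a primitive hyperplane. An $R$-submodule of index $p$ in $E[p]$
contains all the components $E_\p[p]$ but one, and the remaining one has
$f_\p=1$. So if $n\ge2$, then $U$ is not an $R$-module. Hence $RU=E[p]$, and $U$
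is full. If $n=1$, then $U$ is full because $\kappa(r-1)<\dim U$. In both cases
$\tau(B,U)=1$.

The primitive hyperplanes are the kernels of the linear forms that vanish on no
$E_\p[p]$. This gives the first formula. Since $B$ is primitive, the forms that
vanish on $B[p]+E_\p[p]$ make up a proper subspace of those that vanish on
$B[p]$. This gives the second.
\end{proof}

\begin{pro}\label{pro:small}
Suppose that $dr\ge u(u+r)$, and that $n\ge2$ or $\kappa(r-1)<u-1$. Put
$b=N-1+nr$.
\begin{enumerate}
\item If $u=1$, then $F_p=1-(\fix(p)-1)y^b+O(p^{-\delta})$.
\item If $u\ge2$ and $\Sigma_p\ll p^{-1-\delta}$, then
$F_p=1+y^b+a_pp^{-1}y^b+O(p^{-1-\delta})$. Here $a_p=1$ if $u\ge3$, and
$a_p=1-\fix(p)$ if $u=2$.
\end{enumerate}
\end{pro}

\begin{proof}
By Lemma~\ref{lem:exp}(4) we have $x_{N-1}=py^b$, and $x_J\ll p^{-1-\delta}$
unless $J\subseteq\{N-1\}$. So
\[
\Psi(B)=1+p\,(\varphi_{\{N-1\}}(B)-1)\,y^b+O(p^{-1-\delta}).
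\]
By Lemma~\ref{lem:hyper} this is $O(1)$. Hence $F_p=\Psi(0)+O(\Sigma_p)$, and it
remains to expand $\varphi_{\{N-1\}}(0)$ in powers of $p^{-1}$. If $u=1$, then
\eqref{equ:H} is vacuous and $\gamma<0$, so $\Sigma_p\ll p^{-\delta}$ by
Proposition~\ref{pro:Sigma}.
\end{proof}

\subsection{The general case}

\begin{pro}\label{pro:general}
Suppose that $\Sigma_p\ll p^{-4}$, that $\beta\ge4$, and that $u(N-j)\ge4$ for
all $j\in[N-1]$ with $h(j)>-4$. Then
\[
F_p=\sum_{J\subseteq[N-1]}b_J(p^{-1})\,x_J+O(p^{-2}).
\]
\end{pro}

\begin{proof}
By Lemma~\ref{lem:exp}(2) we have $\Psi(B)\ll p^2$, so $F_p=\Psi(0)+O(p^{-2})$.
If $J$ contains an element $j$ with $h(j)\le-4$, then $x_J\ll p^{-2}$. It
therefore suffices to show that $\varphi_I(0)=\binom NI_{p^{-1}}+O(p^{-4})$
whenever $h>-4$ on $I$.

Now $\varphi_I(0)/\binom NI_{p^{-1}}$ is the proportion of flags of type $I$
whose members are all primitive and full. Fix $j\in I$. The proportion of
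$j$-dimensional subspaces of $E[p]$ that contain some $E_\p[p]$ is
$O(p^{-u(N-j)})=O(p^{-4})$. A primitive subspace $U$ of dimension $j$ that is
not full is a tail with $|c(U)|\le p^{nr-1}$. Its weight at $s=\beta$ is at
least $p^{h(j)+\beta-j(N-j)}$. So the proportion of such subspaces is at most
$\Sigma_pp^{-h(j)-\beta}\ll p^{-\beta}\le p^{-4}$.
\end{proof}

\section{The natural boundary}\label{sec:boundary}

\begin{pro}\label{pro:criterion}
The function $\zi_G(s)$ has natural boundary $\beta$ in each of the following
cases.
\begin{enumerate}
\item[(a)] The hypotheses of Proposition~\ref{pro:small}(2) hold, and $n\ge2$ or
$u\ge3$.
\item[(b)] The hypotheses of Proposition~\ref{pro:general} hold, and $N\ge3$.
\end{enumerate}
\end{pro}

\begin{proof}
We apply Propositions~\ref{pro:euler1} and \ref{pro:euler2} with $z=s-\beta$.

(a) Infinitely many primes have $a_p=1$. This is clear if $u\ge3$. If $n\geq2$,
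then a transitive group of degree $n$ has an element without fixed points, so
$\fix(p)=0$ infinitely often by Chebotarev's theorem. For large such $p$,
Lemma~\ref{lem:zero} gives a zero of $F_p$ in $\D$. Now apply
Proposition~\ref{pro:euler2}.

(b) Since $Y^{|J|}$ divides $b_J(Y)$ and $h\le1$, the main term in
Proposition~\ref{pro:general} is a fixed integral combination of monomials
$p^{-a}y^k$ with $a\ge0$ rational. By Cauchy's inequalities the family $(F_p)$
is admissible, with $\Gamma=1$. Choose the least $j_0$ with $h(j_0)=1$, and put
\[
b=j_0+nr\ge3,\qquad \eta=\min\big(\{1\}\cup\{1-h(j):j\ne j_0\}\big).
\]
We estimate the terms $b_J(p^{-1})x_J$ using Subsection~\ref{sec:igusa} and
Lemma~\ref{lem:exp}(2).
\begin{itemize}
\item If $J$ has two non-adjacent elements, then the term is $O(p^{-2})$.
\item If $J=\{j,j+1\}$, then the term is $O(p^{-1-\eta})$.
\item If $J=\{j\}$, then the term is
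$p^{h(j)-1}(1+c_jp^{-1}+O(p^{-2}))y^{j+nr}$. This is $O(p^{-2})$ when
$|j-j_0|\ge2$.
\end{itemize}

Suppose that $\eta=0$. Then $h(j_0+1)=1$ and $F_p=1+y^b+y^{b+1}+O(p^{-1})$. The
product of the roots of $1+y^b+y^{b+1}$ has modulus $1$. They do not all lie on
the unit circle, because this real polynomial is not self-reciprocal up to sign.
So one of them lies in $\D$. By Rouch\'e's theorem,
Proposition~\ref{pro:euler1} applies.

Suppose that $\eta>0$. Then $F_p=1+y^b+p^{-\eta}q(y)+O(p^{-\eta-\delta})$, with
$q$ as in Lemma~\ref{lem:zero}. So for all large $p$ there is a zero with
$|y|\le1-cp^{-\eta}$. We conclude by Proposition~\ref{pro:euler1} if $\eta<1$,
and by Proposition~\ref{pro:euler2} if $\eta=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heis}]
If $n=1$, then $0$ is the only primitive group, so $F_p=1$. If $n=2$, then $0$
is the only tail, by Lemma~\ref{lem:hyper}. In this case
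$F_p=1-\chi(p)p^{-1}x_1$, where $\chi$ is the quadratic character attached to
$K$. In both cases $\prod_pF_p$ is meromorphic on $\C$.

Let $n\ge3$. As $dr\ge1+r$, Proposition~\ref{pro:small}(1) applies, and the
$F_p$ are uniformly bounded. We show that they are admissible for the Galois
group $\Gamma$ of the normal closure of $K$, acting on the $n$ embeddings of
$K$. The finite $R$-submodules of $E$ are the modules $E[\pi]$, so
$|c(A)|=|RA|^r$. Hence, as in \cite{SV},
\[
\sum_A\wt(A)=\prod_\p(1-t^{rf_\p})\sum_{H}|H|^{-rs}\sum_{A\le H}|A|^{nd-s},
\]
where $H$ runs over the finite $R$-submodules of $E$.

These modules correspond to the elements of $\N_0^n$ fixed by $\sigma_p$, the
entries being the exponents of the invariant factors of the abelian group $H$.
So the number of $H$ of a given isomorphism type is the value of a permutation
character at $\sigma_p$. By \eqref{equ:birkhoff}, the inner sum is a polynomial
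in $\Z[p,t]$ that depends only on this type. Also
$\prod_\p(1-T^{f_\p})=\det(1-T\sigma_p)$. Thus each coefficient of $F_p$, as a
power series in $t$, is a polynomial in $p$ whose coefficients are values of
fixed virtual characters at $\sigma_p$. The coefficients with respect to $y$ are
bounded as $p\to\infty$ in each Frobenius class, so they involve no positive
powers of $p$. This proves admissibility.

If $p$ splits completely, then $F_p=1-(n-1)y^b+O(p^{-\delta})$. For large such
$p$ there is a zero near $(n-1)^{-1/b}<1$, and Proposition~\ref{pro:euler1}
applies with $\eta=0$. The value of $\beta$ for $H(\mcO_K)$ is given by
Lemma~\ref{lem:exp}(4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
By Theorem~\ref{thm:heis} we may assume that $u\ge2$. Stability gives
$\Delta(\rho)\ge1/r$ for $0<\rho<r$. Since $\beta\ge(N-2)/2$, condition
\eqref{equ:H} holds for large $n$. If $dr\ge u(u+r)$, then $\gamma<-1$, and we
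conclude by Propositions~\ref{pro:Sigma} and \ref{pro:criterion}(a).

Suppose that $dr<u(u+r)$. Then the function
$\theta\mapsto\theta(d+u-\theta)/(\theta+r)$ has negative derivative at
$\theta=u$. So it exceeds $du/(u+r)$ at some $\theta\in(0,u)$. Taking
$j=\lfloor\theta n\rfloor$ in \eqref{equ:beta}, we get $\vartheta\ge cn$ for all
large $n$, where $c>0$ depends only on $L$.

By \eqref{equ:g} and Lemma~\ref{lem:exp}(1) we have
$h(N-e)\le-N\vartheta+2Ne$. This is at most $-cnN/2$ when $e\le cn/4$. So
$h(j)>-4$ forces $N-j>cn/4$. Now let $1\le j<m\le N-u$ and $e=m-j$.
Lemma~\ref{lem:exp}(3) gives $g(j,m)\le-cn/2$ if $e\le cn/4$, and
$g(j,m)\le1-\beta rcn/(4N)$ otherwise. Hence $\gamma\le-4$ for large $n$, and we
conclude by Propositions~\ref{pro:Sigma} and \ref{pro:criterion}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Fix $j\in[u]$ and $0\le\rho<d$, and put $k=d-\rho$. Consider the pairs $(U,X)$
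in which $U$ is a $j$-dimensional space of linear forms on $\C^u$ and $X\le\C^d$
has codimension $\rho$. They form a projective variety of dimension
$j(u-j)+\rho k$. For a given pair, the vanishing of $U$ on $[X,\C^d]$ imposes
$j\big(\binom d2-\binom\rho2\big)$ independent linear conditions on the bracket.
So, for brackets outside a proper closed subset defined over $\Q$, such a pair
can exist only if
\begin{equation}\label{equ:generic}
j(u-j)+\rho k\ge\tfrac12\,jk(d+\rho-1).
\end{equation}
Let $L$ have such a bracket. Taking $(j,\rho)=(1,0)$ shows that $[L,L]$ has rank
$u$, and taking $(j,\rho)=(u,d-1)$ shows that $r=d$. So \eqref{equ:generic}
holds whenever $\rho<d$ and $\kappa(\rho)\ge j$. For $j=1$ it reads
$u>\binom k2$. It suffices to treat the following two cases, which cover all but
finitely many pairs $(d,u)$.

\smallskip
\emph{Case 1: $d,u\ge30$.} By Lemma~\ref{lem:exp} we have $\beta\ge7N/15$, and
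hence $\gamma\le1-\beta d/N\le-13$. By Propositions~\ref{pro:Sigma} and
\ref{pro:criterion}(b), it remains to prove \eqref{equ:H}. Since
$\beta/u\ge7/15$ and $d+5\le7d/6$, it is enough to show that
\begin{equation}\label{equ:goal}
\Delta(\rho)\ge\frac{15\rho k}{7d}+\frac52
\end{equation}
whenever $\rho<d$ and $j=\kappa(\rho)\ge1$. Note that $\rho\ge2$ here. By
\eqref{equ:generic} and $u\le\binom d2$,
\[
\Delta(\rho)=(u-j)-\frac{uk}d\ge\rho k\Big(\frac12-\frac1j\Big).
\]
If $j\ge3$, then \eqref{equ:goal} follows, because
$\rho k(\frac16-\frac1{14})\ge\frac{58}{21}>\frac52$.

If $j\le2$, then $\Delta(\rho)\ge u\rho/d-2$, and we need
$\frac\rho d(u-\frac{15}7k)\ge\frac92$. For $k\le10$ the left-hand side is at
least $\frac23\cdot\frac{60}7$. For $k\ge11$ we have $u>\binom k2\ge5k$, so the
left-hand side is at least
$\frac{20}7\cdot\frac{\rho k}{\rho+k}\ge\frac{20}7\cdot\frac{22}{13}$. Both
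bounds exceed $\frac92$.

\smallskip
\emph{Case 2: $3\le u<30$ and $d$ is large.} Here $dr\ge u(u+r)$, so
Lemma~\ref{lem:exp}(4) gives $\gamma<-2$ and $\beta\ge(N-1)d/(d+u)$. For $j=2$,
\eqref{equ:generic} reads $2(u-2)\ge k(d-1)$, which is false. So
$\kappa(\rho)\le1<u-1$ for $\rho<d$. If $\kappa(\rho)=1$, then $u>\binom k2$, so
$k\le u-1$. By Proposition~\ref{pro:criterion}(a), it remains to show that
$\Sigma_p\ll p^{-2}$.

Let $n\ge2$. As $d\to\infty$, the left-hand side of \eqref{equ:H} is at least
$(1-o(1))\,d(2u-1)(u-1)/u$, uniformly in $n$. The right-hand side is at most
$du+5$. Since $(2u-1)(u-1)>u^2$, condition \eqref{equ:H} holds, and
Proposition~\ref{pro:Sigma} applies.

Let $n=1$. The socle of a tail $B$ is not full, so it has dimension at most $1$,
and $B$ is cyclic. There are $O(p^{\ell(u-1)})$ cyclic subgroups of $E$ of order
$p^\ell$. For each of them $c(B)_\ell\supseteq c(B[p])$, so
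$|c(B)|\ge p^{\ell(d-u+1)}$. For large $d$ we have $\beta\ge3/2$, and
\[
\Sigma_p\ll\sum_{\ell\ge1}p^{\ell(u-1+d-\beta(d-u+2))}\ll p^{-2}.\qedhere
\]
\end{proof}

\section{Examples}\label{sec:examples}

\begin{exm}
For $H(\mcO_K)$ with $n=3$ we have $\beta=13/8$. At a totally split prime,
Proposition~\ref{pro:small} gives $F_p=1-2p^{13}t^8+O(p^{-\delta})$. This agrees
with Taylor's formula; see \cite{duSW,BSP}. For $n=4$ we have $\beta=26/11$. At
a prime with inertia degrees $(2,2)$ we obtain
$F_p=1+p^{26}t^{11}+O(p^{-\delta})$. Indeed, $p^{26}t^{11}$ is the term of
largest slope in the numerator computed in \cite[Section~5]{SV}.
\end{exm}

\begin{exm}
Let $L$ be the free Lie ring of class two on $d$ generators. Then $r=d$,
$u=\binom d2$, and $\kappa(\rho)=\binom\rho2$. So $\Delta(\rho)=\rho(d-\rho)/2$,
and $L$ is stable. Thus Theorem~\ref{thm:stable} applies for every $d\ge2$. All
brackets with $u=\binom d2$ that are surjective over $\Q$ have this function
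$\kappa$. So for $d\ge30$ the conclusion holds for every number field, by the
proof of Theorem~\ref{thm:generic}.
\end{exm}

\begin{exm}
Let $L$ be du Sautoy's Lie ring \cite{duS01}, with $d=r=6$ and $u=3$. Its forms
have rank $4$ along an elliptic curve $\mathcal E$ in the projective plane, and
rank $6$ elsewhere. For large $p$, the coefficient of $t^5$ in $\sum_A\wt(A)$ is
$p^{6n}\fix(p)\,|\mathcal E(\F_p)|$, so the local factors involve this curve.

Since $\mathcal E$ contains no line, we have $\kappa(4)=\kappa(5)=1$ and
$\kappa(\rho)=0$ for $\rho\le3$. So $L$ is stable, and \eqref{equ:H} says that
$\beta\ge19/2$. By Propositions~\ref{pro:Sigma} and \ref{pro:criterion}(a), the
function $\zi_{G_L(\mcO_K)}(s)$ has natural boundary
\[
\frac{18n^2-3n-2}{9n-1}
\]
for every number field $K$ of degree $n\ge5$.
\end{exm}

\begin{exm}
Let $L$ be generic with $d=u=30$, and let $K=\Q$. The maximum in
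\eqref{equ:beta} is attained at $j=22$, and $\beta=835/52$. In the proof of
Proposition~\ref{pro:criterion} we have $\eta=49/52$, and
\[
F_p=1+y^{52}+p^{-49/52}y^{51}+O(p^{-1}).
\]
Here the factorization in Proposition~\ref{pro:euler1} involves infinitely many
translates of the Riemann zeta function whose critical strips meet
$\Re s>\beta$. This is the situation in which \eqref{equ:six} is used.
\end{exm}

\end{document}
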